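\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\pf}{\par\smallskip\noindent{\em Proof. }}
\newcommand{\eop}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}

\title{Steinhaus sets of finite outer measure.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Steinhaus set meets every rotated and translated copy of a lattice in
exactly one point. We show, with no measurability assumption, that no
Steinhaus set in dimension $n\geq 2$ is bounded. This answers a question of
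Jackson and Mauldin. For lattices with algebraic Gram matrix we prove a
transfer theorem: a Steinhaus set of finite outer measure gives rise to a
measurable one. In particular there is no Steinhaus set of finite outer
measure for $\Z^n$, $n\geq 3$. The transfer rests on the Fourier analysis of
rotation invariant measures on the dual group of the algebraic numbers.
\end{abstract}

{\bf Introduction.}
Let $\Lambda$ be a lattice in $\R^n$, $n\geq 2$. A subset $S$ of $\R^n$ is a
{\em Steinhaus set} for $\Lambda$ if
$$
\#\bigl(S\cap(x+\rho\Lambda)\bigr)=1
$$
for every $x\in\R^n$ and every $\rho\in SO(n)$. In the measurable form of the
definition one asks that $S$ be Lebesgue measurable, and requires this equality
only for almost every $x$.

Steinhaus asked in the 1950's whether there is such a set for $\Z^2$ (see
Sierpi\'nski [S]). Jackson and Mauldin [JM1] constructed one by transfinite
induction. Among the questions left open by their work (see [JM1], [JM2]) is
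whether a Steinhaus set can be bounded.

The known restrictions on the size of a Steinhaus set come from the Fourier
transform of its characteristic function, and they assume measurability.
Croft [Cr] and Beck [Be] excluded bounded measurable sets in the plane.
Kolountzakis [K] showed that a measurable planar Steinhaus set has infinite
moments of high order. Kolountzakis and Wolff [KW] lowered the order to any
number above $46/27$, and proved that there is no measurable Steinhaus set for
$\Z^n$ when $n\geq 3$. Another proof of this, and extensions to other lattices,
are in Kolountzakis-Papadimitrakis [KP] and Chan-Mauldin [CM].

This paper removes the measurability assumption from these restrictions. We
prove that no Steinhaus set, for any lattice, is bounded. The main result goes
further. Suppose that $\Lambda$ has an algebraic Gram matrix, and that a
Steinhaus set lies in a measurable set $H$ of finite measure. Then for each
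$\alpha\geq 0$ there is a measurable Steinhaus set $E$ with
$$
\int_E|x|^\alpha dx\leq\int_H|x|^\alpha dx .
$$
Thus for such lattices every non-existence theorem for measurable Steinhaus
sets extends to all sets of finite outer measure.

The proof begins by averaging over translations, as in Banach's construction
[Ba] of invariant measures defined on all sets. This replaces $S$ by a density
$g$, $0\leq g\leq 1$, whose Fourier transform vanishes on a sequence of spheres.
That is enough for the bounded case. It is not enough in general: the theorems
of [KW] concern characteristic functions, and $g$ need not be one. To get a
characteristic function we have to keep the information that $S$ avoids the
distances of $\Lambda$. This is a condition on spheres, which are null sets. We
keep it by showing that, after an average over algebraic rotations, the
discontinuous characters contribute nothing to the correlations of $S$ away from
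the origin.

The last statement (Proposition 2.6) is a relative of Crum's theorem [C] on
measurable radial positive definite functions. We prove it by the methods of
measure rigidity. The equidistribution step is the argument of Host [H]. The use
of many multipliers to bound the mass of small sets is that of
Bourgain-Lindenstrauss [BL] and Lindenstrauss [L]. To our recollection, a
statement of this kind, and the scheme of averaging over algebraic motions and
then discarding the discontinuous spectrum, are applied to colourings of the
plane in a recent preprint of OpenAI. We have not been able to consult it. We
claim no novelty for that scheme or for Proposition 2.6, and we give complete
proofs.

Our method needs the mass of $S$ not to escape to infinity. It does not decide
whether $\Z^3$ has a Steinhaus set of infinite outer measure. Nor does it decide
the measurable problem in the plane.

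\head{0. Statement of results.}
Fix $n\geq 2$ and a lattice $\Lambda\subset\R^n$ of covolume $\Delta$. We write
$|x|$ for the length of a vector and $|E|$ for the Lebesgue measure of a set.
Put
$$
\cD=\{|\lambda|;\ \lambda\in\Lambda,\ \lambda\neq 0\}.
$$
The group $SO(n)$ is transitive on spheres. Hence a Steinhaus set $S$ has the
following two properties, which are the only ones that we use:
\begin{equation}\label{S}
S+\Lambda=\R^n,\qquad |s-s'|\notin\cD\quad(s,s'\in S).
\end{equation}

{\bf Definition.} A {\em measurable Steinhaus set} for $\Lambda$ is a Lebesgue
measurable set $E$ such that, for every $\rho\in SO(n)$, we have
$\sum_{\lambda\in\Lambda}1_E(x+\rho\lambda)=1$ for almost every $x$.

{\bf Definition.} The lattice $\Lambda$ is {\em algebraic} if the inner
products of its vectors are algebraic numbers.

\head{Theorem.} {\em Let $S$ be a Steinhaus set for $\Lambda$.

(1) The set $S$ is unbounded.

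(2) Suppose that $\Lambda$ is algebraic, and that $S$ is contained in a
measurable set $H$ with $|H|<\infty$. Then for every non-decreasing function
$\varphi:[0,\infty)\to[0,\infty)$ there is a measurable Steinhaus set $E$ for
$\Lambda$ with
$$
\int_E\varphi(|x|)dx\leq\int_H\varphi(|x|)dx .
$$}

We combine this with the following two results of [KW]. If $n\geq 3$, there is
no measurable Steinhaus set for $\Z^n$. If $E$ is a measurable Steinhaus set for
$\Z^2$, then $\int_E|x|^\alpha dx=\infty$ for every $\alpha>46/27$.

\head{Corollary.} {\em Let $H$ be a measurable set which contains a Steinhaus
set for $\Z^n$. If $n\geq 3$, then $|H|=\infty$. If $n=2$, then
$\int_H|x|^\alpha dx=\infty$ for every $\alpha>46/27$.}
\medskip

For example, no Steinhaus set for $\Z^2$ lies in the region
$|x_2|\leq(1+|x_1|)^{-3}$.

The proof is arranged in three sections. In Section I we attach to $S$ a
translation invariant measure on a space of functions (Proposition 1.2). Part
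(1) of the Theorem follows from it at once (Proposition 1.4). Section II is
independent of Section I. Its result, Proposition 2.6, says that a rotation
invariant measure on the dual group of $\Qb$, which gives no mass to the
continuous characters, has no Fourier coefficient other than the constant one.
In Section III we apply this in the planes of the coordinates $(x_1,x_2)$,
$(x_2,x_3),\dots,(x_{n-1},x_n)$ in turn. Each step gains continuity in one
plane, and keeps the continuity in the earlier directions. After the last step
a typical sample of the resulting measure is a measurable Steinhaus set.

\begin{center}
{\bf I. Invariant measures attached to a Steinhaus set.}
\end{center}

\noindent
{\bf I.1. Admissible measures.}
Throughout Sections I and III, $S$ is a set satisfying (\ref{S}), and $H\supset
S$ is measurable with $|H|<\infty$. Put
$$
\tau(R)=|\{x\in H;\ |x|>R\}|,\qquad R\geq 0 .
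$$
Thus $\tau(R)\to 0$ as $R\to\infty$.

Let $V$ be a countable subgroup of $\R^n$ which contains $\Lambda$. Put
$\Omega=[0,1]^V$ and $Y=\R^n\times\Omega$. The group $V$ acts on $Y$, and on
functions $\xi$ on $Y$, by
$$
v\cdot(x,\omega)=(x+v,\omega(\cdot+v)),\qquad (U_v\xi)(y)=\xi(v\cdot y).
$$
Define $a(x,\omega)=\omega(0)$. Then $U_va(x,\omega)=\omega(v)$.

Denote by $\cP$ the set of Radon measures on $Y$ whose image in $\R^n$ is the
Lebesgue measure. Since $\Omega$ is compact and metrizable, $\cP$ is a convex
set which is compact and metrizable in the vague topology. For $h\in L^1(\R^n)$
and $\phi\in C(\Omega)$, the function
\begin{equation}\label{cont}
\mu\longmapsto\int h(x)\phi(\omega)d\mu
\end{equation}
is continuous on $\cP$. Indeed, it is a uniform limit of such functions with
$h\in C_c(\R^n)$. We shall use twice the Markov-Kakutani theorem: a commuting
family of continuous affine maps of a non-empty compact convex set to itself has
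a common fixed point.

{\bf Definition.} Let $N$ be a subset of $\{v\in V;\ |v|\in\cD\}$. A measure
$\mu\in\cP$ is {\em admissible for $N$} if it is $V$-invariant, if
\begin{equation}\label{mass}
\int a\,d\mu=\Delta,\qquad\int_{|x|>R}a\,d\mu\leq\tau(R)\quad(R\geq 0),
\end{equation}
and if the correlation $c_\mu(v)=\int a\cdot U_va\,d\mu$ is zero for all
$v\in N$.

\head{Lemma 1.1.} {\em The measures admissible for $N$ form a compact convex
set. For every $v\in V$ the function $\mu\mapsto c_\mu(v)$ is continuous on this
set.}

\pf Invariance is a closed condition. So are the inequalities in (\ref{mass}),
since they may be tested on the bounded sets $R<|x|<R'$. On the set where these
inequalities hold, the integrals of $a$ and of $a\cdot U_va\leq a$ are uniform
limits of the integrals over $|x|\leq R$. The latter are of the form
(\ref{cont}). Convexity is clear.
\eop

\head{Proposition 1.2.} {\em There is a measure $\mu$, admissible for
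$\{v\in V;\ |v|\in\cD\}$, such that $a(x,\omega)\leq 1_H(x)$ almost everywhere.}

\pf Enumerate $V$ as $v_1,v_2,\dots$. Let $\cP_k$ be the set of $\mu\in\cP$
for which the following statements hold almost everywhere.

{\em (i)} $\omega(v)\omega(v')=0$ for all $v,v'\in V$ with $|v-v'|\in\cD$.

{\em (ii)} $\omega(v_i+\lambda)\leq 1_H(x+v_i+\lambda)$ for $i\leq k$ and
$\lambda\in\Lambda$.

{\em (iii)} $\sum_{\lambda\in\Lambda}\omega(v_i+\lambda)=1$ for $i\leq k$.

We claim that the convex set $\cP_k$ is closed. Conditions {\em (i)} and
{\em (ii)} say that certain integrals of the form (\ref{cont}) vanish. By
{\em (i)}, the sum in {\em (iii)} is at most $1$. Hence {\em (iii)} is
equivalent to
$$
\sum_{\lambda\in\Lambda}\int 1_B(x)\omega(v_i+\lambda)d\mu=|B|
$$
for all balls $B$. By {\em (ii)} the terms of this series are bounded by
$|H\cap(B+v_i+\lambda)|$. These bounds are summable and independent of $\mu$.
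The claim follows.

Next we show that $\cP_k$ is not empty. Since $|H|<\infty$, for almost every $x$
the sets
$$
\Lambda_i(x)=\{\lambda\in\Lambda;\ x+v_i+\lambda\in H\},\qquad i\leq k,
$$
are finite. Divide these $x$ into countably many measurable cells according to
the value of $(\Lambda_1(x),\dots,\Lambda_k(x))$. Choose one point in each cell,
and denote by $p(x)$ the point chosen in the cell of $x$. Put
$$
\omega_x(v)=1_S(p(x)+v).
$$
The map $x\mapsto(x,\omega_x)$ is measurable, since $\omega_x$ is constant on
each cell. Consider the image of the Lebesgue measure under this map. It
satisfies {\em (i)} and {\em (iii)} by (\ref{S}). It satisfies {\em (ii)} since
$S\subset H$ and $\Lambda_i(p(x))=\Lambda_i(x)$.

By compactness $\cap_k\cP_k$ is not empty. It is stable under $V$, so it
contains a $V$-invariant measure $\mu$. Let $P$ be a fundamental parallelepiped
of $\Lambda$. Then
$$
\int a\,d\mu=\sum_\lambda\int 1_{P+\lambda}(x)\omega(0)d\mu
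=\sum_\lambda\int 1_P(x)\omega(\lambda)d\mu=|P|=\Delta .
$$
The remaining assertions follow from {\em (i)} and {\em (ii)}.
\eop

\noindent
{\bf I.2. Bounded sets.}
Denote by $\Lambda^*$ the dual lattice, and by $\ell(R)$ the number of distinct
lengths $\leq R$ of its vectors.

\head{Lemma 1.3.} {\em We have $\ell(R)/R\to\infty$ as $R\to\infty$.}

\pf Choose independent $b_1,b_2\in\Lambda^*$. There are $\beta\in\R$ and
$\kappa>0$ with
$$
|kb_1+jb_2|^2=|b_1|^2\bigl((k+j\beta)^2+\kappa j^2\bigr).
$$
Fix $J$, and let $0\leq j,j'\leq J$. If $(k,j)$ and $(k',j')$ give the same
length, then
$$
\bigl(k-k'+(j-j')\beta\bigr)\bigl(k+k'+(j+j')\beta\bigr)=\kappa(j'^2-j^2).
$$
The right hand side is bounded. The first factor is either zero, or bounded away
from zero in terms of $J$. So for $k,k'\geq k_0(J)$ the first factor is zero,
which gives $j=j'$ and $k=k'$. Hence $\ell(R)\geq(J+1)R/|b_1|-O_J(1)$.
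\eop

\head{Proposition 1.4.} {\em A set $S$ which satisfies (\ref{S}) is unbounded.}

\pf Suppose not, and take for $H$ a ball. Choose $V$ so that it contains
$\rho\Lambda$ for all $\rho$ in a countable dense subset of $SO(n)$. Let $\mu$
be given by Proposition 1.2. The image of $a\,d\mu$ in $\R^n$ is $g(x)dx$, where
$0\leq g\leq 1_H$ and $\int g=\Delta$. By invariance the image of $U_va\,d\mu$
is $g(x+v)dx$.

Suppose that $\rho\Lambda\subset V$. The functions $U_va$, $v\in\rho\Lambda$,
take values in $[0,1]$, and their pairwise products vanish almost everywhere.
So their sum is at most $1$, and
$$
\sum_{v\in\rho\Lambda}g(x+v)\leq 1
$$
for almost all $x$. As $\int g=\Delta$, equality holds. Therefore the Fourier
transform $\widehat g$ vanishes at the non-zero points of $\rho\Lambda^*$. By
continuity it vanishes on every sphere about the origin through a non-zero point
of $\Lambda^*$.

The function $t\mapsto\widehat g(t,0,\dots,0)$ is entire of exponential type,
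and its value at $0$ is $\Delta$. By Jensen's formula it has $O(R)$ zeros in
$|t|\leq R$. But it has at least $\ell(R)-1$ zeros there, contrary to Lemma 1.3.
\eop

\begin{center}
{\bf II. Rotation invariant measures on the dual group of $\Qb$.}
\end{center}

\noindent
{\bf II.1. Notation.}
Let $\Qb\subset\C$ be the field of algebraic numbers, regarded as a discrete
additive group. Put $T=\{u\in\Qb;\ u\bar u=1\}$. In this section $K$ denotes a
number field in $\Qb$ which contains $i$ and is stable under complex
conjugation. Put $T_K=T\cap K$.

Let $\A$ be the ring of adeles of $K$, and $\psi$ its standard character. The
compact group $X=\A/K$ is the dual of $K$, the point $x$ corresponding to the
character $w\mapsto\psi(wx)$ (see [W], Chapter IV). The group $T_K$ acts on $X$
by multiplication. For a finite positive measure $\sigma$ on $X$ put
$$
\widehat\sigma(w)=\int_X\psi(wx)d\sigma(x),\qquad w\in K .
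$$

Complex conjugation permutes the places of $K$. We call a place $v$ {\em split}
if $\bar v\neq v$. This happens exactly when $-1$ is a square in the completion
of $K\cap\R$ at the place below $v$. Denote by $X_K^0$ the image in $X$ of
$$
\{x\in\A;\ x_v=0\mbox{ at every split place }v\}.
$$
It is a $T_K$-invariant Borel set, and each of its points has only one
representative of this form.

Put $\varpi=2+i$ and $\gamma=\varpi/\bar\varpi\in T_K$. Write
$\A=K_\varpi\times\A'$, where $K_\varpi$ is the product of the fields $K_v$ with
$v\mid\varpi$. These places are split, since $\varpi$ and $\bar\varpi$ are
coprime. Let $\cO\subset K_\varpi$ be the product of their rings of integers. We
regard $K_\varpi$ and $\cO$ as subgroups of $X$. Note that
$\gamma\cO=\varpi\cO$, and that $|\gamma^{-1}|_v\leq 1$ at every place
$v\nmid\varpi$. The latter includes the infinite places, as $\gamma$ lies in
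$\Q(i)$.

For a finite measure $\sigma$ on $X$, denote by $\sigma_x$ its conditional
probability measure on the coset $x+\cO$. It is given by the disintegration of
$\sigma$ over the compact group $X/\cO$, and depends only on the coset.

\head{Lemma 2.1.} {\em Every finite $T_K$-invariant measure on $X$ is a sum
$\sigma'+\sigma''$ of two $T_K$-invariant measures with the following
properties. Almost all conditional measures of $\sigma'$ have no atoms. The
measure $\sigma''$ is carried by a Borel set which meets each coset of $\cO$ in
at most one point.}

\pf Call a Borel set {\em thin} if it meets each coset of $K_\varpi$ in a
countable set. Since $K_\varpi/\cO$ is countable, one may use the cosets of
$\cO$ instead. Countable unions and $T_K$-translates of thin sets are thin.
Hence there is a $T_K$-invariant thin set $D$ of maximal measure. Let $\sigma''$
be the restriction of our measure to $D$, and $\sigma'$ its restriction to the
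complement.

Every thin set is null for $\sigma'$. The set $\{x;\ \sigma'_x(\{x\})>0\}$ is
thin, so the first assertion holds.

Almost all $\sigma''_x$ are carried by countable sets. Hence
$\sigma''_x(\{x\})>0$ for $\sigma''$-almost all $x$. For $j\geq 0$ put
$$
m_j(x)=\sigma''_x(\{x\})/\sigma''_x(x+\varpi^j\cO).
$$
Then $m_j\to 1$ almost everywhere. The number $m_j(x)$ is the mass at $x$ of
the conditional measure of $\sigma''$ on $x+\varpi^j\cO$. Multiplication by
$\gamma^j$ preserves $\sigma''$, and takes the cosets of $\cO$ to those of
$\varpi^j\cO$. So $m_j$ has the same distribution as $m_0$. It follows that
$m_0=1$ almost everywhere. The set $\{x;\ \sigma''_x(\{x\})=1\}$ has the
required property.
\eop

\noindent
{\bf II.2. Conditional measures without atoms.}
The next argument follows [H].

\head{Proposition 2.2.} {\em Let $\sigma$ be a finite $T_K$-invariant measure
on $X$, such that almost all $\sigma_x$ have no atoms. Then
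$\widehat\sigma(w)=0$ for all $w\in K^\times$.}

\pf Put $w_k=\gamma^{-k}w$, and
$$
I_k=\{y\in\cO;\ \psi(tw_ky)=1\mbox{ for all }t\in\cO\}.
$$
The $I_k$ are open ideals of $\cO$, and they decrease to $\{0\}$. For $t\in\cO$
the character $y\mapsto\psi(tw_ky)$ of $\cO$ is trivial on $I_k$. Two values of
$t$ give the same character only if they are congruent modulo $I_k$.

Every unit $t$ of $\cO$ is congruent modulo $I_k$ to an element of $T_K$.
Indeed, choose $m\geq 1$ with $\varpi^m\cO\subset I_k$. By the Chinese remainder
theorem there is an integer $z$ of $K$ with $z\equiv t$ modulo $\varpi^m$ and
$z\equiv 1$ modulo $\bar\varpi^m$. Then $z/\bar z\in T_K$, and
$z/\bar z\equiv t$ modulo $\varpi^m\cO$.

Let $\cU\subset T_K$ be a set of representatives of $(\cO/I_k)^\times$. We have
$\#(\cO/I_k)\leq C\,\#\cU$, where $C$ depends only on $K$. Put
$$
\Phi(x)=\frac{1}{\#\cU}\sum_{u\in\cU}\psi(uw_kx).
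$$
By invariance $\widehat\sigma(w)=\int\Phi\,d\sigma$. The function $\Phi$ is
constant on the cosets of $I_k$. Parseval's formula on $\cO/I_k$ gives, for
every $x\in X$,
$$
\sum_{y\in\cO/I_k}|\Phi(x+y)|^2=\frac{\#(\cO/I_k)}{\#\cU}\leq C .
$$
Hence, by the Cauchy-Schwarz inequality,
$$
\Bigl|\int\Phi\,d\sigma_x\Bigr|^2\leq C\sum_{y\in\cO/I_k}\sigma_x(x+y+I_k)^2
\leq C\max_{y\in\cO}\sigma_x(x+y+I_k).
$$
If $\sigma_x$ has no atoms, the right hand side tends to $0$ as $k\to\infty$.
Integrating over $x$ and using dominated convergence, we get
$\widehat\sigma(w)=0$.
\eop

\noindent
{\bf II.3. Trivial conditional measures.}
In this subsection $\sigma$ is a $T_K$-invariant probability measure on $X$,
carried by a Borel set which meets each coset of $\cO$ in at most one point. Let
$B_0\subset\A'$ be the product of the closed unit balls of the fields $K_v$,
$v\nmid\varpi$. Put $W_k=\varpi^k\cO\times B_0$. We use the same symbol for a
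subset of $\A$ and for its image in $X$.

\head{Lemma 2.3.} {\em For almost every $x$ we have
$\sigma(x+W_k)\geq e^{-k/5}$ for all large $k$.}

\pf Put $Q=\#(\cO/\varpi\cO)$. Fix $\theta>0$ so small that
\begin{equation}\label{binom}
\sum_{l\leq\theta k}\binom{k}{l}Q^l\leq e^{k/10}\qquad(k\geq 1).
\end{equation}
Let $\eta>0$. Choose a compact set $C$, with $\sigma(C)>1-\eta$, which meets each
coset of $\cO$ at most once. The compact subsets $C-C$ and
$\cO\setminus\varpi\cO$ of $X$ are disjoint. Hence there is a neighbourhood $B$
of $0$ in $\A'$, a product of closed balls centred at $0$, such that
$B+B\subset B_0$ and, in $X$,
\begin{equation}\label{sep}
(C-C)\cap\bigl((\cO\setminus\varpi\cO)\times(B+B)\bigr)=\emptyset .
\end{equation}
Note that $\gamma^{-1}B\subset B$. Cover $X$ by finitely many, say $M$, sets of
the form $x_0+(\cO\times B)$.

For $x\in X$ put $J_k(x)=\{0\leq j<k;\ \gamma^{-j}x\notin C\}$. Fix one of the
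points $x_0$ and a set $J\subset\{0,\dots,k-1\}$. Consider the pairs
$(y,b)\in\cO\times B$ with $J_k(x_0+(y,b))=J$. Suppose that two of them satisfy
$$
y-y'\in\varpi^j\cO\setminus\varpi^{j+1}\cO,\qquad j<k.
$$
Then $\gamma^{-j}(y-y',b-b')$ lies in $(\cO\setminus\varpi\cO)\times(B+B)$, so
$j\in J$ by (\ref{sep}). In other words, for $j\notin J$ the class of $y$
modulo $\varpi^j$ determines its class modulo $\varpi^{j+1}$. Hence $y$ takes at
most $Q^{\#J}$ values modulo $\varpi^k$.

Let $G$ be the set of $x$ with $\#J_k(x)\leq\theta k$ for all $k\geq 1$. The
maximal ergodic inequality gives $\sigma(G)\geq 1-\eta/\theta$. By
(\ref{binom}), for each $k$ the set $G$ is covered by at most $Me^{k/10}$
translates of $\varpi^k\cO\times B$. Those of measure less than $e^{-k/5}$ have
total measure at most $Me^{-k/10}$. By the Borel-Cantelli lemma, for almost
every $x\in G$ and all large $k$, the point $x$ lies in a translate of measure
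at least $e^{-k/5}$. This translate is contained in $x+W_k$. The lemma follows
on letting $\eta\to 0$.
\eop

\head{Proposition 2.4.} {\em The measure $\sigma$ is carried by $X_K^0$.}

\pf We first show that $\sigma$ is carried by the image of $\A'$. Let
$x\in\A$ represent a point for which Lemma 2.3 holds, and let $k$ be large. Put
$L=\lfloor e^{k/5}\rfloor+1$ and
$$
u_r=\frac{r+i}{r-i}\in T_K,\qquad r=1,\dots,L .
$$
Each of the $L$ sets $u_r(x+W_k)$ has measure at least $e^{-k/5}$, so two of
them meet. Thus $u_r(x+y)\equiv u_s(x+y')$ modulo $K$, where $r<s$ and
$y,y'\in W_k$. Multiplying by $(r-i)(s-i)$ we obtain
$$
2i(s-r)x\equiv(s+i)(r-i)y'-(r+i)(s-i)y\pmod K .
$$
Put $n_k=2(s-r)$, so that $0<n_k\leq 2L$. We conclude that there is
$\kappa_k\in K$ such that the adele $y_k=n_k(x-\kappa_k)$ has the following
properties. It is integral at all finite places, its component in $K_\varpi$
lies in $\varpi^k\cO$, and its modulus at each infinite place is at most $4L^2$.

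Consider the element
$$
\varpi^{-k}n_kn_{k+1}(\kappa_k-\kappa_{k+1})=\varpi^{-k}(n_ky_{k+1}-n_{k+1}y_k)
$$
of $K$. It is an algebraic integer, and all its conjugates are
$O(5^{-k/2}e^{3k/5})$. Since $e^{3/5}<\sqrt 5$, it is zero for large $k$. Hence
$\kappa_k$ is eventually equal to a fixed $\kappa$. The component of $x-\kappa$
in $K_\varpi$ lies in $n_k^{-1}\varpi^k\cO$ for all large $k$. We have
$5\cO=\varpi\cO$, and the exponent of $5$ in $n_k$ is at most $k/2$ for large
$k$. So this component is $0$, as asserted.

The map $\A'\to X$ is continuous and injective, and $\A'$ is $\sigma$-compact.
Hence $\sigma$ is the image of a $T_K$-invariant probability measure on $\A'$.
Let $v\nmid\varpi$ be a split place. By weak approximation there is $z\in
K^\times$ with $|z|_v>|\bar z|_v$. Put $u=z/\bar z\in T_K$. The sets
$$
\{x\in\A';\ |u|_v^j\leq|x_v|_v<|u|_v^{j+1}\},\qquad j\in\Z,
$$
are disjoint and have the same measure. So they are null, and $x_v=0$ almost
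everywhere.
\eop

\head{Corollary 2.5.} {\em If $\sigma$ is any finite $T_K$-invariant measure on
$X$ with $\sigma(X_K^0)=0$, then $\widehat\sigma(w)=0$ for all $w\in K^\times$.}

\pf Write $\sigma=\sigma'+\sigma''$ as in Lemma 2.1. Proposition 2.4 shows that
$\sigma''=0$, and Proposition 2.2 applies to $\sigma'$.
\eop

\noindent
{\bf II.4. Passage to $\Qb$.}
Let $\widehat{\Qb}$ be the dual of the discrete group $\Qb$. We call
$\chi\in\widehat{\Qb}$ {\em continuous} if
$\chi(w)=e^{i\,{\rm Re}(\zeta w)}$ for some $\zeta\in\C$. The continuous
characters form a $\sigma$-compact subset of $\widehat{\Qb}$.

\head{Proposition 2.6.} {\em Let $\sigma$ be a finite $T$-invariant measure on
$\widehat{\Qb}$ which gives no mass to the continuous characters. Then
$\int\chi(w)d\sigma(\chi)=0$ for every $w\in\Qb$, $w\neq 0$.}

\pf Let $Z_K$ be the set of $\chi$ whose restriction to $K$ lies in $X_K^0$.
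For $\chi\in Z_K$, denote by $x^K$ the adele which represents this restriction
and vanishes at the split places.

Let $K\subset K'$. Restriction of characters from $K'$ to $K$ corresponds to the
trace map on adeles, and a place of $K'$ above a split place of $K$ is split.
Therefore $Z_{K'}\subset Z_K$. By uniqueness, $x^K$ is the trace of $x^{K'}$ for
$\chi\in Z_{K'}$.

We claim that every $\chi$ in $Z=\cap_KZ_K$ is continuous. Fix $K$ and put
$K_0=K\cap\R$. Let $v$ be a place of $K$ other than the one given by the
inclusion $K\subset\C$. The place $v_0$ of $K_0$ below $v$ is different from the
one given by $K_0\subset\R$. By weak approximation there is a positive
$\alpha\in K_0$ such that $-\alpha$ is a square at $v_0$. Put
$K'=K(\sqrt\alpha)$. Then $K'\cap\R=K_0(\sqrt\alpha)$, and $-1$ is a square at
every place of this field above $v_0$. So all places of $K'$ above $v$ are split,
and $x^K_v=0$. Thus $x^K$ is supported at the place $K\subset\C$. This means that
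$\chi(w)=e^{i\,{\rm Re}(\zeta w)}$ on $K$, for some $\zeta$. The number $\zeta$
does not depend on $K$, since $\Q(i)$ is dense in $\C$. The claim follows, and
gives $\sigma(Z)=0$.

Now let $K$ contain $w$. Restrict $\sigma$ to the complement of $Z_K$, and take
the image of this restriction in $X$. Corollary 2.5 applies to it, and shows that
$$
\Bigl|\int\chi(w)d\sigma\Bigr|=\Bigl|\int_{Z_K}\chi(w)d\sigma\Bigr|
\leq\sigma(Z_K).
$$
When $K$ runs through an increasing sequence with union $\Qb$, the right hand
side tends to $\sigma(Z)=0$.
\eop

\begin{center}
{\bf III. Construction of a measurable Steinhaus set.}
\end{center}

\noindent
{\bf III.1. Continuity in one plane.}
Let $F=\Qb\cap\R$, and let $\Lambda$ be algebraic. Rotating $\Lambda$ changes
neither notion of Steinhaus set. By the Gram-Schmidt process we may therefore
assume that $\Lambda\subset F^n$. From now on $V=F^n$. Let $e_1,\dots,e_n$ be the
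standard basis. Put
$$
V_j=Fe_1+\dots+Fe_j,\qquad
N_j=\{v\in V;\ |v|\in\cD,\ v_1v_2\cdots v_j\neq 0\},
$$
where the $v_i$ are now the coordinates of $v$. Thus $V_0=\{0\}$, and $N_0$
consists of all $v\in V$ with $|v|\in\cD$.

If $\mu$ is admissible, then $a\in L^2(\mu)$, and the $U_v$ are unitary operators
on $L^2(\mu)$. Let $V'$ be a subgroup of $V$. We say that $\xi\in L^2(\mu)$ is
{\em continuous along $V'$} if $\|U_v\xi-\xi\|\to 0$ when $v\in V'$ and
$|v|\to 0$. Note that
\begin{equation}\label{norm}
\|U_va-a\|^2=2c_\mu(0)-2c_\mu(v).
\end{equation}

Fix $j$ with $1\leq j\leq n-1$. Identify the plane $Fe_j+Fe_{j+1}$ with
$F(i)=\Qb$. The group $T$ acts on $\R^n$ and on $V$. It rotates this plane and
fixes the other basis vectors. It acts on $Y$ by
$$
t(x,\omega)=(tx,\omega\circ t^{-1}).
$$
We have $t(v\cdot y)=(tv)\cdot(ty)$, and the function $a$ is $T$-invariant.

\head{Lemma 3.1.} {\em Suppose that there is a measure, admissible for
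$N_{j-1}$, for which $a$ is continuous along $V_{j-1}$. Then there is a
$T$-invariant measure with the same two properties.}

\pf Let $\mu$ be the given measure. Consider the set of all $\nu$ which are
admissible for $N_{j-1}$ and satisfy $c_\nu=c_\mu$ on $V_{j-1}$. It is not empty,
and it is convex and compact by Lemma 1.1. For $t\in T$ we have
$c_{t\nu}(v)=c_\nu(t^{-1}v)$. The group $T$ preserves the Lebesgue measure, the
function $|x|$ and the set $N_{j-1}$, and it fixes $V_{j-1}$ pointwise. So it
preserves our set. Since $T$ is abelian, it has a fixed point there. For this
measure $a$ is continuous along $V_{j-1}$ by (\ref{norm}).
\eop

\head{Proposition 3.2.} {\em Under the assumption of Lemma 3.1, there is a
measure, admissible for $N_j$, for which $a$ is continuous along $V_{j+1}$.}

\pf Let $\mu$ be the $T$-invariant measure of Lemma 3.1. Denote by $\cH$ the
closed subspace of $L^2(\mu)$ of the vectors which are continuous along
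$\Qb=Fe_j+Fe_{j+1}$. It is stable under $V$, under $T$ and under complex
conjugation. Let $f$ be the orthogonal projection of $a$ to $\cH$, and put
$b=a-f$. Both $f$ and $b$ are real and $T$-invariant. We establish four
properties of $f$.

{\em (i) We have $0\leq f\leq 1$.} The function $f'=\min(\max(f,0),1)$ lies in
$\cH$, and $|a-f'|\leq|a-f|$ pointwise. Since $f$ is the point of $\cH$ nearest to
$a$, we have $f'=f$.

{\em (ii) The measures $f\,d\mu$ and $a\,d\mu$ have the same image in $\R^n$.}
Indeed, every function $h(x)$ with $h\in L^2(\R^n)$ lies in $\cH$, so it is
orthogonal to $b$.

{\em (iii) The vector $f$ is continuous along $V_{j+1}$.} The projection
commutes with all $U_v$. Hence $f$ is continuous along $V_{j-1}$, as $a$ is. It is
continuous along $Fe_j+Fe_{j+1}$ by definition.

{\em (iv) We have $\langle U_vf,f\rangle=0$ for $v\in N_j$.} Let $\xi$ be any
$T$-invariant vector orthogonal to $\cH$. Let $\sigma$ be its spectral measure
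on $\widehat{\Qb}$, so that
$$
\langle U_w\xi,\xi\rangle=\int\chi(w)d\sigma(\chi),\qquad w\in\Qb .
$$
The left hand side is a $T$-invariant function of $w$, so $\sigma$ is
$T$-invariant. Let $\xi_0$ be the spectral projection of $\xi$ to the set of
continuous characters. By dominated convergence $\xi_0\in\cH$. Hence the mass of
this set is $\langle\xi_0,\xi\rangle=0$. Proposition 2.6 gives
$\langle U_w\xi,\xi\rangle=0$ for $w\neq 0$. By polarization,
\begin{equation}\label{pol}
\langle U_w\xi,\xi'\rangle=0\qquad(w\in\Qb,\ w\neq 0)
\end{equation}
for any two $T$-invariant vectors $\xi,\xi'$ orthogonal to $\cH$.

Write $v\in N_j$ as $w+v'$, where $w=v_je_j+v_{j+1}e_{j+1}$. Then $w\neq 0$, and
$v'$ is fixed by $T$. So (\ref{pol}) applies to $\xi=U_{v'}b$ and $\xi'=b$, and
gives $\langle U_vb,b\rangle=0$. Since $v\in N_{j-1}$, we obtain
$$
\langle U_vf,f\rangle=\langle U_va,a\rangle-\langle U_vb,b\rangle=0 .
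$$

Now represent $f$ by a Borel function with values in $[0,1]$. The map
$$
y=(x,\omega)\longmapsto\bigl(x,(f(v\cdot y))_{v\in V}\bigr)
$$
from $Y$ to $Y$ commutes with $V$, and it pulls $a$ back to $f$. By
{\em (ii)}, {\em (iii)} and {\em (iv)}, the image of $\mu$ under this map has the
required properties.
\eop

\head{Corollary 3.3.} {\em There is a measure, admissible for $N_{n-1}$, for
which $a$ is continuous along $V$.}

\pf Start with the measure of Proposition 1.2, and apply Proposition 3.2 for
$j=1,\dots,n-1$ in turn.
\eop

\noindent
{\bf III.2. Sampling.}
Let $\mu$ be the measure of Corollary 3.3. The map $v\mapsto U_va$ is uniformly
continuous on $V$. It extends to a continuous map $z\mapsto a_z$ from $\R^n$ to
$L^2(\mu)$, and $0\leq a_z\leq 1$. The field $F$ is real closed and contains
$\cD$. Hence $N_{n-1}$ is dense in each sphere about the origin with radius in
$\cD$. By continuity,
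\begin{equation}\label{pack}
\int a_za_{z+v}\,d\mu=0\qquad(z,v\in\R^n,\ |v|\in\cD).
\end{equation}
For $h\in L^2(\R^n)$ we also have
\begin{equation}\label{shift}
\int h(x)a_z\,d\mu=\int h(x-z)a\,d\mu .
\end{equation}
This holds for $z\in V$ by invariance, and then for all $z$ by continuity.

Choose a jointly measurable function $A:\R^n\times Y\to[0,1]$ such that
$A(z,\cdot)$ represents $a_z$ for almost all $z$. For $y=(x,\omega)$ define a
function $g_y$ on $\R^n$ by
$$
g_y(z)=A(z-x,y).
$$
Let $I$ be the unit cube, and $\mu_1$ the restriction of $\mu$ to
$I\times\Omega$. It is a probability measure.

\head{Proposition 3.4.} {\em For $\mu_1$-almost every $y$, the function $g_y$ is
equal almost everywhere to the characteristic function of a measurable Steinhaus
set. For every Borel function $\phi\geq 0$ on $\R^n$,
\begin{equation}\label{mean}
\int\!\!\int_{\R^n}\phi(z)g_y(z)dz\,d\mu_1(y)=\int\phi(x)a\,d\mu .
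\end{equation}}

\pf By monotone convergence it suffices to prove (\ref{mean}) for bounded
$\phi$. By Tonelli's theorem and (\ref{shift}), its left hand side is
$$
\int_{\R^n}\!\int 1_I(x)\phi(x+z)a_z\,d\mu\,dz
=\int_{\R^n}\!\int 1_I(x-z)\phi(x)a\,d\mu\,dz=\int\phi(x)a\,d\mu .
$$

The set $N_0$ is countable. So (\ref{pack}) shows that for almost every $y$
\begin{equation}\label{disj}
\int_{\R^n}g_y(z)g_y(z+v)dz=0\qquad(v\in N_0).
\end{equation}
The non-zero vectors of $\Lambda$ lie in $N_0$. Hence, for such $y$ and almost all
$z$, at most one of the numbers $g_y(z+\lambda)$, $\lambda\in\Lambda$, is
non-zero. It follows that $\int g_y\leq\Delta$, and that equality can hold only if
$g_y$ takes the values $0$ and $1$ almost everywhere. By (\ref{mean}) with
$\phi=1$ and by (\ref{mass}), the mean of $\int g_y$ is $\Delta$. So equality
holds for almost every $y$. Thus $g_y=1_E$ almost everywhere, with $|E|=\Delta$.

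The function $v\mapsto|E\cap(E+v)|$ is continuous. By (\ref{disj}) it vanishes on
$N_0$, hence at every $v$ with $|v|\in\cD$. So for every $\rho\in SO(n)$ the
translates of $E$ by $\rho\Lambda$ are disjoint up to null sets. Since
$|E|=\Delta$, they cover almost all of $\R^n$.
\eop

\head{Theorem.} {\em A Steinhaus set $S$ is unbounded. If $\Lambda$ is algebraic
and $S$ lies in a measurable set $H$ of finite measure, then for every
non-decreasing $\varphi\geq 0$ there is a measurable Steinhaus set $E$ with
$\int_E\varphi(|x|)dx\leq\int_H\varphi(|x|)dx$.}

\pf The first assertion is Proposition 1.4. For the second, note that each set
$\{x;\ \varphi(|x|)>t\}$ is either empty or, up to a null set, of the form
$\{x;\ |x|>R\}$. Integrating the inequalities (\ref{mass}) over $t\geq 0$, we get
$$
\int\varphi(|x|)a\,d\mu\leq\int_H\varphi(|x|)dx .
$$
By (\ref{mean}), the integral $\int\varphi(|z|)g_y(z)dz$ is at most the right hand
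side for a set of $y$ of positive measure. By Proposition 3.4, almost every such
$y$ gives a set $E$ as required.
\eop

The Corollary of Section 0 follows. If $n\geq 3$ and $|H|<\infty$, the Theorem
gives a measurable Steinhaus set for $\Z^n$. If $n=2$ and
$\int_H|x|^\alpha dx<\infty$ for some $\alpha>46/27$, then $|H|<\infty$, and the
Theorem gives a measurable Steinhaus set with finite moment of order $\alpha$.
Both conclusions contradict [KW].

\newpage
\begin{center}{\bf References}\end{center}

[Ba] S. Banach, Sur le probl\`eme de la mesure, {\em Fund. Math.} 4 (1923), 7-33.

[Be] J. Beck, On a lattice point problem of H. Steinhaus, {\em Studia Sci. Math.
Hungar.} 24 (1989), 263-268.

[BL] J. Bourgain, E. Lindenstrauss, Entropy of quantum limits, {\em Comm. Math.
Phys.} 233 (2003), 153-171.

[CM] W. K. Chan, R. D. Mauldin, Steinhaus tiling problem and integral quadratic
forms, {\em Proc. Amer. Math. Soc.} 135 (2007), 337-342.

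[Cr] H. T. Croft, Three lattice-point problems of Steinhaus, {\em Quart. J. Math.
Oxford} 33 (1982), 71-83.

[C] M. M. Crum, On positive-definite functions, {\em Proc. London Math. Soc.}
6 (1956), 548-560.

[H] B. Host, Nombres normaux, entropie, translations, {\em Israel J. Math.}
91 (1995), 419-428.

[JM1] S. Jackson, R. D. Mauldin, On a lattice problem of H. Steinhaus,
{\em J. Amer. Math. Soc.} 15 (2002), 817-856.

[JM2] S. Jackson, R. D. Mauldin, Survey of the Steinhaus tiling problem,
{\em Bull. Symbolic Logic} 9 (2003), 335-361.

[K] M. N. Kolountzakis, A problem of Steinhaus: can all placements of a planar
set contain exactly one lattice point?, {\em Progr. Math.} 139 (1996), 559-565.

[KP] M. N. Kolountzakis, M. Papadimitrakis, The Steinhaus tiling problem and the
range of certain quadratic forms, {\em Illinois J. Math.} 46 (2002), 947-951.

[KW] M. N. Kolountzakis, T. Wolff, On the Steinhaus tiling problem,
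{\em Mathematika} 46 (1999), 253-280.

[L] E. Lindenstrauss, Adelic dynamics and arithmetic quantum unique ergodicity,
{\em Current Developments in Mathematics 2004}, International Press (2006),
111-139.

[S] W. Sierpi\'nski, Sur un probl\`eme de H. Steinhaus concernant les ensembles
de points sur le plan, {\em Fund. Math.} 46 (1959), 191-194.

[W] A. Weil, {\em Basic Number Theory}, Springer (1967).

\end{document}
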